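\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathds{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHE}{\mathcal{H}_{\mathrm E}}
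\newcommand{\AL}{\mathcal{A}}
\newcommand{\IB}{\mathcal{I}}
\newcommand{\IE}{\mathcal{I}_{\mathrm E}}
\newcommand{\UE}{U_{\mathrm E}}
\newcommand{\VE}{V_{\mathrm E}}
\newcommand{\rel}{\mathrm{rel}}

\title{A Short Proof of the Floquet Bulk-Edge Correspondence\\ in a Mobility Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapiro and Tauber attached a bulk index and an edge index to every two-dimensional Floquet system with a mobility gap. They showed that the two are the same integer, whatever the switch functions and the branch cut in the gap. We give a short proof of this theorem under the original hypotheses. The edge propagator enters only through Duhamel's formula and unitarity, so that no estimate on its kernel and no spatial cut-off is needed. All trace-class properties follow from one splitting of the plane into two double cones. The index is independent of the branch cut because it is a continuous function of it.
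\end{abstract}

\section{Introduction}

A periodically driven lattice system in two dimensions can carry an integer charge along its boundary in each cycle, even if every bulk state returns to itself. This integer is a winding number of the bulk evolution. The correspondence was found by Rudner, Lindner, Berg and Levin \cite{RLBL} for translation invariant systems. For disordered systems whose one-period propagator has a spectral gap it was proved by Graf and Tauber \cite{GT} and, in a covariant setting, by Sadel and Schulz-Baldes \cite{SSB}.

The main result of Shapiro and Tauber \cite[Theorem 2.1]{ST} replaces the spectral gap by a mobility gap. Their proof has three layers. The first is a calculus of weakly-local operators and their confined ideals, into which the logarithm of the propagator is brought by a Helffer-Sj\"ostrand formula and the Combes-Thomas estimate. The second is the computation of \cite{GT}, which uses locality of the edge propagator and a cut-off that is removed in a limit. The third is the independence of the branch cut, which is deduced from their further theorems on magnetization and stretch functions. We know of no simpler proof in the literature. The weakly-local calculus also underlies later work on static mobility gaps \cite{BSS,BY}. Zhang and Levin \cite{ZL} derive a correspondence by integrating the time derivative of a flow, which is close in spirit to what we do, but their loops have local generators. The logarithm in a mobility gap need not be local in that sense.

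In this paper each layer is replaced by a short argument. First, we ask of a bulk operator only that it be trace class between any two regions that move apart linearly. This is a trace-class version of the spherical locality of Chung and Shapiro \cite{CS}, who require compactness between disjoint cones. It is inherited by products for a simple geometric reason, and there are no decay exponents or ideals to keep track of.

Second, and this is the main point, we compare the edge and bulk evolutions as two isometries $Y$ and $Z$ from the half-plane into the plane. If $J$ is the current across a line perpendicular to the edge, cyclicity of the trace gives
\begin{align*}
\tr(Y^*JY-Z^*JZ)=\tr J(YY^*-ZZ^*)\,.
\end{align*}
The time integral of the left side is the edge index. On the right side the edge dynamics has disappeared, since $YY^*$ is the projection onto the half-plane, and the time integral is the bulk index.

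Third, the bulk index is continuous under pointwise convergence of the branch of the logarithm, while the edge index is blind to the finite-rank change that occurs when the cut passes an eigenvalue. Their common value is therefore a continuous, integer-valued function of the cut. Combining continuity with integrality is the classical explanation of Hall plateaus \cite{BES}. Deterministic static counterparts of this step are in \cite{EGS,BSS}; our argument needs no basis of localized eigenfunctions.

From the earlier proofs we keep the use of Duhamel's formula and of the index of a pair of projections \cite{GT,ST}, and a rewriting of the winding number that appears in \cite[Section 4]{ST}. No result of these two papers is assumed. Their other theorems are not discussed here.

Section~\ref{sec:setting} fixes the setting and states the theorem. Section~\ref{sec:BEC} proves it for a fixed branch cut, and Section~\ref{sec:cut} moves the cut. A standard propagation estimate is proved in Appendix~\ref{app}.

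\section{Setting and main result}\label{sec:setting}

The bulk Hilbert space is $\HH=\ell^2(\ZZ^2)\otimes\CC^N$, with position operators $X_1,X_2$. We write $A_{xy}$ for the $N\times N$ blocks of an operator $A$, $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $\|x\|=|x_1|+|x_2|$ for $x\in\ZZ^2$. The projection onto the sites of $S\subseteq\ZZ^2$ is $\chi_S$. The system is described by bounded self-adjoint operators $H(t)=H(t+1)$ on $\HH$, subject to the hypotheses of \cite{ST}.

\begin{assumption}\label{ass:cont}(\emph{Continuity})
Apart from finitely many jumps per period, $H$ is strongly continuous in $t$.
\end{assumption}

\begin{assumption}\label{ass:loc}(\emph{Locality})
For some $C,\mu>0$ and all $t,x,y$ one has $\|H(t)_{xy}\|\le C\ee^{-\mu\|x-y\|}$.
\end{assumption}

The propagator $U$ of $H$ solves $\ii\dot U=HU$ with $U(0)=\Id$. Time derivatives are meant in the strong sense and away from the jumps. All generators in this paper are uniformly bounded, so all propagators are norm continuous.

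\begin{defn}\label{def:gap}(\emph{Mobility gap})
Let $\Delta\subseteq S^1$ be an arc of positive length, possibly the whole circle. Let $B_1(\Delta)$ consist of the Borel functions on $S^1$ that are bounded by $1$ in modulus and constant off $\Delta$. We call $\Delta$ a mobility gap of $U(1)$ if every eigenvalue of $U(1)$ in $\Delta$ has finite multiplicity and if, for some $\mu>0$ and every $\varepsilon>0$, there is $C_\varepsilon<\infty$ with
\begin{align}\label{eq:gap}
\|g(U(1))_{xy}\|\le C_\varepsilon\,\ee^{-\mu\|x-y\|+\varepsilon\|x\|}\qquad(g\in B_1(\Delta),\ x,y\in\ZZ^2)\,.
\end{align}
\end{defn}

\paragraph{The edge sample.}
Let $\HHE=\ell^2(\mathbb N\times\ZZ)\otimes\CC^N$ and let $\iota:\HHE\to\HH$ be extension by zero. Then $P:=\iota\iota^*$ projects onto the half-plane. The truncation of a bulk operator is $\widehat A:=\iota^*A\iota$, and $\UE$ is the propagator of $\widehat H$.

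A switch function is a map $\ZZ\to\RR$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. For $j=1,2$ we let $\Lambda_j$ be a switch function of $X_j$, acting on either Hilbert space, and put $\partial_jA:=\ii[\Lambda_j,A]$. On $\HH$, one possible choice of $\Lambda_1$ is $P$.

\subsection{The relative construction}

The branches of $\ii\log$ with cut at $\lambda=\ee^{-\ii\theta}$ are the functions $h_\theta^\pm:S^1\to\RR$ given by
\begin{align*}
h_\theta^-(\ee^{-\ii E})=E\quad(\theta\le E<\theta+2\pi)\,,\qquad
h_\theta^+(\ee^{-\ii E})=E\quad(\theta<E\le\theta+2\pi)\,.
\end{align*}
The sign matters only if $\lambda$ is an eigenvalue of $U(1)$, and we allow both. For such a branch $h$ with $\lambda\in\Delta$, the effective Hamiltonian $H_h:=h(U(1))$ satisfies $\ee^{-\ii H_h}=U(1)$. Running $H$ forwards and then $H_h$ backwards gives the relative Hamiltonian and its propagator,
\begin{align}\label{eq:rel}
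H^\rel(t)=\begin{cases}2H(2t)&(0\le t<\frac12)\\ -2H_h&(\frac12\le t\le1)\end{cases}\,,\qquad
U^\rel(t)=\begin{cases}U(2t)&(0\le t\le\frac12)\\ \ee^{-2\ii(1-t)H_h}&(\frac12\le t\le1)\end{cases}\,.
\end{align}
(The minus sign is written in \cite{GT}. It is not displayed in \cite{ST}, but is forced by the formula for $U^\rel$ given there.) Thus $U^\rel(1)=\Id$. We let $\UE^\rel$ be the propagator of $\widehat{H^\rel}$. The winding number of a unitary loop $V$ is
\begin{align}\label{eq:W}
W(V):=-\frac12\int_0^1\tr\,\dot VV^*\big[(\partial_1V)V^*,(\partial_2V)V^*\big]\,\dd t\,.
\end{align}

\begin{thm}[{Shapiro and Tauber \cite[Theorem 2.1]{ST}}]\label{thm:main}
Let $H$ satisfy Assumptions~\ref{ass:cont} and~\ref{ass:loc}, and let $\Delta$ be a mobility gap of $U(1)$. Then the bulk and edge indices
\begin{align*}
\IB:=W(U^\rel)\,,\qquad \IE:=-\ii\tr\,\UE^\rel(1)^*\,\partial_2\UE^\rel(1)
\end{align*}
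are well defined and are integers. They depend neither on the switch functions nor on the branch cut $\lambda\in\Delta$, and
\begin{align*}
\IB=\IE\,.
\end{align*}
\end{thm}

\begin{rem}
The bound \eqref{eq:gap} is used only to verify \eqref{eq:crit} below. The proof therefore applies unchanged if its right side is replaced by $C(1+\|x-y\|)^{-m}(1+\|x\|)^\nu$ with $\nu\ge0$ and $m\ge\nu+5$. This covers the polynomial form of localization used in \cite{BSS}.
\end{rem}

\section{Bulk-edge correspondence for a fixed branch cut}\label{sec:BEC}

We use three standard facts. Here $A_n\to A$ \emph{$*$-strongly} means that $A_n\to A$ and $A_n^*\to A^*$ strongly.
\begin{itemize}
\item[(T1)] If $A_n\to A$ $*$-strongly and $K_n\to K$ in trace norm, then $A_nK_n\to AK$ and $K_nA_n\to KA$ in trace norm. (Approximate $K$ by operators of finite rank.)
\item[(T2)] If $A,B$ are bounded and both $AB$ and $BA$ are trace class, then $\tr AB=\tr BA$ \cite[Corollary 3.8]{Simon}.
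\item[(T3)] If the difference of two orthogonal projections is trace class, then its trace is an integer \cite[Theorem 4.1]{ASS}.
\end{itemize}
Continuity always means sequential continuity, and a piecewise continuous map has one-sided limits at its finitely many jumps. If a family of trace-class operators is piecewise continuous in trace norm, its time integral is trace class and the trace commutes with the integral.

\subsection{The conically local star-algebra}

\begin{defn}(\emph{Conically local operators})
Two sets $S,T\subseteq\ZZ^2$ \emph{diverge} if for some $K>0$
\begin{align}\label{eq:diverge}
\|x\|+\|y\|\le K(1+\|x-y\|)\qquad(x\in S,\ y\in T)\,.
\end{align}
A bounded operator $A$ on $\HH$ is \emph{conically local}, written $A\in\AL$, if $\chi_SA\chi_T$ is trace class whenever $S$ and $T$ diverge. We say that $A_n\to A$ in $\AL$ if $A_n\to A$ $*$-strongly and $\|\chi_S(A_n-A)\chi_T\|_1\to0$ for all such $S,T$.
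\end{defn}

By the triangle inequality, it suffices to bound one of $\|x\|$ and $\|y\|$ in \eqref{eq:diverge}.

\begin{lem}\label{lem:algebra}
$\AL$ is a unital star-algebra, and its operations are continuous.
\end{lem}

\begin{proof}
Diverging sets have finite intersection, so $\Id\in\AL$. Linear combinations and adjoints are immediate. For products, let $S,T$ be nonempty and diverge, and put $R=\{z:\dist(z,S)\le\dist(z,T)\}$. If $z\in R$, $y\in T$, and $x\in S$ is nearest to $z$, then $\|x-y\|\le2\|z-y\|$, whence $\|y\|\le K(1+2\|z-y\|)$. So $R$ and $T$ diverge. Exchanging the roles of $S$ and $T$ shows that $S$ and $R^c$ diverge. Now use (T1) and
\begin{equation*}
\chi_SAB\chi_T=\chi_SA\,(\chi_RB\chi_T)+(\chi_SA\chi_{R^c})\,B\chi_T\,.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:trace}
Let $A,B,C\in\AL$, let $\{j,k\}=\{1,2\}$, and let $\varphi:\ZZ\to\RR$ have finite support. Then
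\begin{align*}
[\Lambda_j,A]\,B\,[\Lambda_k,C]\qquad\text{and}\qquad[\Lambda_j,A]\,B\,\varphi(X_k)
\end{align*}
are trace class, and continuous in trace norm as functions of $A,B,C$.
\end{lem}

\begin{proof}
Split $\ZZ^2$ into the double cones $\Gamma_1=\{|x_1|\ge|x_2|\}$ and $\Gamma_2=\{|x_1|<|x_2|\}$, so that $\|x\|\le2|x_j|$ on $\Gamma_j$. Choose $m>0$ such that $\Lambda_j$ is supported in $S_+=\{x_j>-m\}$ and $\Id-\Lambda_j$ in $S_-=\{x_j<m\}$. For $x\in S_\pm$ and $y\in S_\mp$ we have $|x_j|\le\|x-y\|+m$. Hence $\Gamma_j\cap S_\pm$ and $S_\mp$ diverge. Since
\begin{align*}
[\Lambda_j,A]=\Lambda_jA(\Id-\Lambda_j)-(\Id-\Lambda_j)A\Lambda_j\,,
\end{align*}
both $\chi_{\Gamma_j}[\Lambda_j,A]$ and $[\Lambda_j,A]\chi_{\Gamma_j}$ are trace class. By Lemma~\ref{lem:algebra}, so is
\begin{align*}
[\Lambda_j,A]B\chi_{\Gamma_j}=[\Lambda_j,AB]\chi_{\Gamma_j}-A[\Lambda_j,B]\chi_{\Gamma_j}\,.
\end{align*}
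In the two operators of the statement, insert $\Id=\chi_{\Gamma_j}+\chi_{\Gamma_k}$ to the right of $B$. The first term has just been treated. The second contains the trace-class factor $\chi_{\Gamma_k}[\Lambda_k,C]$ or the finite-rank factor $\chi_{\Gamma_k}\varphi(X_k)$. By (T1), the same formulas give continuity.
\end{proof}

\subsection{The logarithm is conically local}

A subarc of a mobility gap is a mobility gap, and Theorem~\ref{thm:main} involves at most two branch cuts at a time. We may therefore assume that
\begin{align*}
\Delta=\{\ee^{-\ii\theta}:\alpha\le\theta\le\beta\}\,,\qquad0<\beta-\alpha<2\pi\,.
\end{align*}
Let $\mathcal L=\{h_\theta^\pm:\alpha\le\theta\le\beta\}$, equipped with pointwise convergence. Any given branch with cut in $\Delta$ belongs to $\mathcal L$ once $\alpha$ and $\beta$ are shifted by a suitable multiple of $2\pi$.

\begin{lem}\label{lem:log}
As maps from $[0,1]$ to $\AL$, $H$ is piecewise continuous and $U$ is continuous. The operators $H_h$ and $\ee^{-\ii tH_h}$ lie in $\AL$ and depend continuously on $(h,t)\in\mathcal L\times[0,1]$.
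\end{lem}

\begin{proof}
Suppose that a bounded operator $A$ satisfies, for every diverging pair $S,T$,
\begin{align}\label{eq:crit}
\|A_{xy}\|\le C_{S,T}(1+\|x-y\|)^{-5}\qquad(x\in S,\ y\in T)\,.
\end{align}
By \eqref{eq:diverge} the right side is at most a constant times $(1+\|x\|+\|y\|)^{-5}$, which is summable over $\ZZ^4$. As $\|\chi_SA\chi_T\|_1\le N\sum_{x\in S,y\in T}\|A_{xy}\|$, we get $A\in\AL$. By dominated convergence, a $*$-strongly continuous family that obeys \eqref{eq:crit} uniformly is continuous in $\AL$.

This settles $H$ and $U$, by Assumption~\ref{ass:loc} and Lemma~\ref{lem:smooth}. That lemma also gives \eqref{eq:crit} for smooth functions of $U(1)$, uniformly on bounded subsets of $C^6(S^1)$. For functions in $B_1(\Delta)$, \eqref{eq:crit} holds uniformly by \eqref{eq:gap}: with $\varepsilon=\mu/(2K)$, the exponent there is at most $\mu(1-\|x-y\|)/2$ on $S\times T$.

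Fix a smooth $f:S^1\to\RR$ with $f(\ee^{-\ii E})=E$ for $\beta\le E\le\alpha+2\pi$. For $h\in\mathcal L$, the function $g=h-f$ vanishes off $\Delta$ and is bounded by a constant $M$ independent of $h$. Thus $g/M$ and $\ee^{-\ii tg}$ belong to $B_1(\Delta)$. Apply
\begin{align*}
h=f+g\,,\qquad\ee^{-\ii th}=\ee^{-\ii tf}\,\ee^{-\ii tg}
\end{align*}
to $U(1)$. The four operators on the right sides obey \eqref{eq:crit} uniformly in $(h,t)$. They are $*$-strongly continuous in $(h,t)$, because the functional calculus turns bounded pointwise convergence into $*$-strong convergence. Lemma~\ref{lem:algebra} concludes.
\end{proof}

\subsection{Equality of the indices}

\begin{lem}\label{lem:swap}
Let $Y,Z$ be bounded operators from one Hilbert space to another, and let $J$ be bounded and self-adjoint on the latter. If $J(Y-Z)$ and $J(YY^*-ZZ^*)$ are trace class, then so is $Y^*JY-Z^*JZ$, and
\begin{align*}
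\tr(Y^*JY-Z^*JZ)=\tr J(YY^*-ZZ^*)\,.
\end{align*}
\end{lem}

\begin{proof}
With $D=Y-Z$ we have
\begin{align}\label{eq:swap}
Y^*JY-Z^*JZ=Y^*JD+D^*JZ\,,\qquad J(YY^*-ZZ^*)=JDY^*+JZD^*\,.
\end{align}
Three of the four terms on the right sides contain $JD$ or its adjoint, so they are trace class. By the second identity, so is the fourth, $JZD^*$. Cyclicity gives $\tr Y^*JD=\tr JDY^*$ and $\tr D^*JZ=\tr ZD^*J=\tr JZD^*$, the last step by (T2).
\end{proof}

\begin{prop}\label{prop:loop}
Let $G:[0,1]\to\AL$ be self-adjoint and piecewise continuous. Assume that its propagator $V$ is a continuous map into $\AL$ and that $V(1)=\Id$. Let $\VE$ be the propagator of $\widehat G$. Then $W(V)$ is well defined and is an integer independent of the switch functions. Moreover, for every $\Lambda_2$ the operator $\VE(1)^*\Lambda_2\VE(1)-\Lambda_2$ is trace class, and its trace is $W(V)$.
\end{prop}

\begin{proof}
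Put $J_j=\ii[G,\Lambda_j]$ and $a_j=[\Lambda_j,V]V^*=\Lambda_j-V\Lambda_jV^*$. Then
\begin{align}\label{eq:heis}
\frac{\dd}{\dd t}V^*a_jV=V^*J_jV\,,\qquad a_j(0)=a_j(1)=0\,.
\end{align}
For $j\ne k$, Lemma~\ref{lem:trace} shows that $a_ja_k$, $J_ja_k$ and $a_jJ_k$ are trace class and piecewise continuous in trace norm. In particular \eqref{eq:W} is well defined; it reads $W(V)=-\frac\ii2\int_0^1\tr G[a_1,a_2]\,\dd t$.

\medskip
\emph{Step 1: a formula for $W$.} The operators $\Lambda_1-a_1$ and $\Lambda_2-a_2$ commute, being the conjugates of $\Lambda_1$ and $\Lambda_2$ by $V$. Hence $[a_1,a_2]=[\Lambda_1,a_2]-[\Lambda_2,a_1]$, and the Leibniz rule gives
\begin{align*}
-\ii G[a_1,a_2]=J_2a_1-J_1a_2-\ii\big([\Lambda_1,Ga_2]-[\Lambda_2,Ga_1]\big)\,.
\end{align*}
The term in parentheses is trace class because all the others are. Its diagonal in the position basis vanishes, so its trace is zero. Next, by \eqref{eq:heis}, $V^*a_1a_2V$ vanishes at $t=0,1$ and has derivative $V^*(J_1a_2+a_1J_2)V$. With (T2) this gives $\int_0^1\tr(J_1a_2+J_2a_1)\,\dd t=0$. Therefore
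\begin{align}\label{eq:Wshort}
W(V)=\int_0^1\tr J_2a_1\,\dd t=-\int_0^1\tr J_1a_2\,\dd t\,.
\end{align}

\emph{Step 2: switch functions.} Two choices of $\Lambda_1$ differ by a finitely supported function $\varphi$ of $X_1$. By Lemma~\ref{lem:trace}, $J_2\varphi$ and $J_2V\varphi$ are trace class and piecewise continuous. The first integral in \eqref{eq:Wshort} thus changes by
\begin{align*}
\int_0^1\tr J_2(\varphi-V\varphi V^*)\,\dd t=\int_0^1\tr J_2\varphi\,\dd t-\tr\int_0^1V^*J_2V\varphi\,\dd t\,.
\end{align*}
The first term is zero because $J_2\varphi$ has zero diagonal, and the second is zero by \eqref{eq:heis}. For $\Lambda_2$, argue in the same way with the second integral in \eqref{eq:Wshort}.

\medskip
\emph{Step 3: the edge.} By Step 2 we may take $\Lambda_1=P$. Consider the isometries $Y=\iota\VE$ and $Z=V\iota$ from $\HHE$ to $\HH$. Unitarity of $\VE$ gives
\begin{align}\label{eq:ranges}
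YY^*-ZZ^*=P-VPV^*=a_1\,.
\end{align}
From $\ii\dot Y=PGY$, $PY=Y$ and $[P,\Lambda_2]=0$ we obtain
\begin{align}\label{eq:derivs}
\frac{\dd}{\dd t}V^*Y=V^*J_1Y\,,\qquad
\frac{\dd}{\dd t}\big(Y^*\Lambda_2Y-Z^*\Lambda_2Z\big)=Y^*J_2Y-Z^*J_2Z\,.
\end{align}
Integrate the first identity and multiply on the left by $J_2(t)V(t)$:
\begin{align}\label{eq:duhamel}
J_2(t)\big(Y(t)-Z(t)\big)=\int_0^t\Big(J_2(t)V(t)V(s)^*J_1(s)\Big)\,Y(s)\,\dd s\,.
\end{align}
The factor in large parentheses consists of bulk operators. By Lemma~\ref{lem:trace} it is trace class, and jointly continuous in $(t,s)$ on each of finitely many rectangles, up to their boundaries. So $J_2(Y-Z)$ is trace class and piecewise continuous in trace norm, and by \eqref{eq:swap} the same holds for $Y^*J_2Y-Z^*J_2Z$.

Now integrate the second identity in \eqref{eq:derivs}, using $Y(0)=Z(0)=Z(1)=\iota$. We find that $\VE(1)^*\Lambda_2\VE(1)-\Lambda_2$ is trace class. By Lemma~\ref{lem:swap}, \eqref{eq:ranges} and \eqref{eq:Wshort},
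\begin{align*}
\tr\big(\VE(1)^*\Lambda_2\VE(1)-\Lambda_2\big)=\int_0^1\tr\big(Y^*J_2Y-Z^*J_2Z\big)\,\dd t=\int_0^1\tr J_2a_1\,\dd t=W(V)\,.
\end{align*}
If $\Lambda_2$ is a step function, the left side is an integer by (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for a fixed branch]
By \eqref{eq:rel} and Lemma~\ref{lem:log}, Proposition~\ref{prop:loop} applies to $G=H^\rel$, $V=U^\rel$ and $\VE=\UE^\rel$. Since $-\ii\VE^*\partial_2\VE=\VE^*\Lambda_2\VE-\Lambda_2$, it yields every claim except the independence of the branch cut.
\end{proof}

\begin{rem}
In \eqref{eq:duhamel} the edge propagator stands outside the two currents, so its boundedness is enough. The comparison of propagators in \cite[Lemma 3.13]{ST} instead assumes that the edge propagator is weakly-local. For $\ee^{\ii t\widehat{H_h}}$ this does not follow from the algebra property alone; closure of the weakly-local operators under power series is raised as a question in \cite{BSS}. The issue does not arise here.
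\end{rem}

\section{Branch-cut invariance}\label{sec:cut}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Write $\IB(h)$ for the common value of the two indices for the branch $h$. By \eqref{eq:rel},
\begin{align}\label{eq:edgeh}
\IB(h)=\tr\big(Y_h^*\Lambda_2Y_h-\Lambda_2\big)\,,\qquad Y_h:=\UE^\rel(1)=\ee^{\ii\widehat{H_h}}\,\UE(1)\,.
\end{align}
Adding $2\pi$ to $h$ does not change $Y_h$, so it remains to show that $\IB$ is constant on $\mathcal L$.

We first compare $h^+=h_\theta^+$ with $h^-=h_\theta^-$, using the edge index. The difference $H_{h^+}-H_{h^-}$ is $2\pi$ times the projection onto $\ker(U(1)-\ee^{-\ii\theta})$, which has finite rank by Definition~\ref{def:gap}. Duhamel's formula $\ee^{\ii A}-\ee^{\ii B}=\ii\int_0^1\ee^{\ii sA}(A-B)\ee^{\ii(1-s)B}\,\dd s$ shows that $Y_{h^+}-Y_{h^-}$ is trace class. Both operators are unitary, so Lemma~\ref{lem:swap} with $J=\Lambda_2$ and \eqref{eq:edgeh} give
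\begin{align*}
\IB(h_\theta^+)=\IB(h_\theta^-)=:n(\theta)\,.
\end{align*}

Next we vary $\theta$, using the bulk index. In \eqref{eq:Wshort} with $V=U^\rel$, the integrand does not depend on $h$ for $t<\frac12$. On $\mathcal L\times[\frac12,1]$ it is jointly continuous in $(h,t)$, by Lemmas~\ref{lem:trace} and~\ref{lem:log}. Along a convergent sequence of branches it therefore converges uniformly in $t$, and so $\IB$ is continuous on $\mathcal L$. Finally, we have the pointwise limits
\begin{align*}
h_{\theta'}^-\to h_\theta^-\quad(\theta'\uparrow\theta)\,,\qquad h_{\theta'}^+\to h_\theta^+\quad(\theta'\downarrow\theta)\,.
\end{align*}
Hence $n:[\alpha,\beta]\to\ZZ$ is continuous from both sides, and thus constant.
\end{proof}

\appendix
\section{Smooth functions of the Floquet propagator}\label{app}

The following is the usual combination of a finite speed of propagation with Fourier expansion. It requires no gap of any kind.

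\begin{lem}\label{lem:smooth}
Under Assumptions~\ref{ass:cont} and~\ref{ass:loc} there are $v,C>0$ such that, for all $t\ge0$, $\psi\in C^6(S^1)$ and $x,y\in\ZZ^2$,
\begin{align*}
\|U(t)_{xy}\|\le\ee^{vt-\mu\|x-y\|/2}\,,\qquad\|\psi(U(1))_{xy}\|\le C\|\psi\|_{C^6}(1+\|x-y\|)^{-5}\,.
\end{align*}
\end{lem}

\begin{proof}
The norm $\sup_x\sum_y\ee^{\mu\|x-y\|/2}\|A_{xy}\|$ is submultiplicative, and on $H(t)$ it is bounded by some $v>0$ independent of $t$. By the Dyson series it is at most $\ee^{vt}$ on $U(t)$, which gives the first estimate.

Put $r=\|x-y\|$. For $n\ge0$ we have $U(1)^n=U(n)$ and $U(1)^{-n}=U(n)^*$. Hence $\|(U(1)^n)_{xy}\|\le\min(1,\ee^{v|n|-\mu r/2})$ for all $n\in\ZZ$. Expand $\psi(z)=\sum_n\psi_nz^n$, where $|\psi_n|\le C\|\psi\|_{C^6}(1+|n|)^{-6}$, and split the sum at $|n|=\mu r/(4v)$:
\begin{equation*}
\|\psi(U(1))_{xy}\|\le\ee^{-\mu r/4}\sum_n|\psi_n|+\sum_{|n|>\mu r/(4v)}|\psi_n|\le C'\|\psi\|_{C^6}(1+r)^{-5}\,.\qedhere
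\end{equation*}
\end{proof}

\end{document}
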